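\documentclass{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}}

\newcommand\bits{\{0,1\}}
\newcommand\uu{{\bits^*}}
\newcommand\nnn{{\bits^{n+1}}}
\newcommand\pp{{\mbox{P}}}
\newcommand\np{{\mbox{NP}}}
\newcommand\conp{{\mbox{coNP}}}
\newcommand\ee{{\mbox{E}}}

\begin{document}

\title{A stretching function from a p-optimal proof system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek proved that if a p-optimal propositional proof system exists and
$\ee \subseteq \pp/poly$, then some function computable in time
$2^{O((\log n)^{\log \log n})}$ maps $n$ bits to $n+1$ bits and takes a value in
every infinite $\np$ set. We give a simpler proof. The function lists $n+1$
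tautologies and reads a prefix of its output off one of them. The proof does not need
the hypothesis $\ee \subseteq \pp/poly$, and it lowers the time to $t(n)^{O(1)}$ for any
time-constructible super-polynomial $t$.
\end{abstract}

\section{Introduction}

Call $h : \uu \rightarrow \uu$ {\em stretching} if $|h(u)| = |u|+1$ for all $u$.
A central conjecture about proof complexity generators\footnote{See \cite{Kra-strong}
or the monograph \cite{k4} for the conjecture and its background. No result about
generators is needed below.} is this:
\begin{itemize}
\item {\em Some p-time stretching function takes a value in every infinite $\np$ set.}
\end{itemize}
Kraj\'{\i}\v{c}ek \cite{Kra-inc} approached it by a diagonal construction. For
first-order theories the construction reproves G\"{o}del's First Incompleteness theorem.
For propositional logic it gives the main result of that paper, which is our subject.

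\begin{theorem}[{Kraj\'{\i}\v{c}ek \cite[Thm.3.1]{Kra-inc}}] \label{tri}
The following statements cannot all be false:
\begin{enumerate}
\item no propositional proof system is p-optimal,

\item $\ee \not\subseteq \pp/poly$,

\item some stretching function computable in time $2^{O((\log n)^{\log \log n})}$
takes a value in every infinite $\np$ set.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{Kra-inc}. Its algorithm extracts a
$\Sigma^b_1$-formula from the input, translates it into a propositional formula for each
possible prefix of the output, and searches for proofs of these formulas among truth
tables of small circuits. An argument in the style of \cite{Kra-di}, using
$\ee \subseteq \pp/poly$, shows that this search space is large enough.

We keep three ideas from \cite{Kra-inc}: to trade the name of a set for a prefix
one bit longer, to aim at the least prefix that occurs infinitely often in the set, and to apply
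p-optimality to an ad hoc proof system. We make two changes.

First, we do not exclude prefixes one by one. We take the {\em largest proved lower
bound} on the prefix, so that a single sequence of tautologies has to be proved.
Second, we obtain proofs by running the first $n+1$ machines. This is Levin's universal
search \cite{Lev73}. Its use with p-optimal proof systems goes back to
Kraj\'{\i}\v{c}ek and Pudl\'{a}k \cite{KP89}; see also Sadowski \cite{Sad02} and
\cite[Sec.2]{Kra-prfsearch}. The same machines also serve to name the $\np$ sets.

As a result the circuits and their size estimates, the bounded formulas and their
translation algorithm, and the loop over prefixes all disappear. So does statement 2:
we show that statement 1 or statement 3 holds. Apart from the existence of an efficient
universal machine, we use only Cook's theorem \cite{Coo71}. The textbook \cite{prf} covers
all the background.

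\section{The construction}

A {\em proof system} \cite{CR79} is a p-time function $P$ from $\uu$ onto the set of
propositional tautologies. It is {\em p-optimal} if for every proof system $Q$ there is a
p-time $f$ such that $P(f(\pi)) = Q(\pi)$ for all $\pi$. Formulas are coded by binary
strings in a standard way. A sequence of strings $\sigma_n$ is {\em p-time} if $\sigma_n$
can be computed from $1^n$ in polynomial time. We use Cook's theorem in this form: for each
$A \in \np$ there is a p-time sequence of formulas $\alpha_n(x_1, \dots, x_{n+1}, \overline y)$
such that $a \in \nnn$ belongs to $A$ iff $\alpha_n(a, \overline y)$ is satisfiable.

Words of equal length are ordered lexicographically. For $w \in \bits^c$ the inequality
$x_1 \dots x_c \geq w$ is expressed by the formula
$$
\beta_w \ :=\ x_1 \circ_1 (x_2 \circ_2 ( \cdots (x_c \circ_c \top) \cdots ))\ ,
$$
where $\circ_j$ is $\wedge$ if $w_j = 1$ and $\vee$ if $w_j = 0$. Note that $w$ can be read off
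$\beta_w$.

Fix a time-constructible $t(n) \geq n$ that eventually exceeds every polynomial, and a
standard enumeration $M_0, M_1, \dots$ of deterministic Turing machines. Let $s_{i,n}$ be
the output of $M_i$ on $1^n$ if it halts within $t(n)$ steps, and the empty word otherwise.
By the choice of $t$:
\begin{itemize}
\item[$(*)$] {\em For every p-time sequence $\sigma_n$ there is $i$ such that
$s_{i,n} = \sigma_n$ for all large $n$.}
\end{itemize}

\bigskip

Given a proof system $P$, the function $h_P$ is computed on an input $u$ of length $n$ as follows:

\begin{enumerate}
\item Write $u = 0^e 1 v$.

\item Compute the list of tautologies $P(s_{0,n}), \dots, P(s_{n,n})$.

\item Output $wv$, where $w \in \bits^{e+2}$ is the largest word such that the implication
$s_{e,n} \rightarrow \beta_w$ is on the list.
\end{enumerate}
If $u$ contains no $1$, or if there is no such $w$, the output is $0^{n+1}$.

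\begin{lemma} \label{time}
The function $h_P$ is stretching and is computable in time $t(n)^{O(1)}$.
\end{lemma}

\prf

Step 3 replaces $e+1$ bits by $e+2$ bits. Step 2 simulates $n+1$ machines, $M_e$ among
them, for $t(n)$ steps each and applies the p-time function $P$ to the results. Step 3 needs
one pass through the list, reading $w$ off each formula of the required form.

\qed

\begin{theorem} \label{main}
If $P$ is p-optimal then $h_P$ takes a value in every infinite $\np$ set.
\end{theorem}

\prf

Let $A \in \np$ be infinite and let $\alpha_n$ be the formulas that Cook's theorem gives for $A$.
By $(*)$ fix $e$ such that $s_{e,n} = \alpha_n$ for all large $n$. Let $w$ be the least
word of length $e+2$ that is a prefix of infinitely many elements of $A$. Only finitely many
elements of $A$ begin with a smaller word of this length, so there is $n_0 > e$ such that
$\alpha_n \rightarrow \beta_w$ is a tautology for all $n \geq n_0$.

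We claim that this tautology is on the list for all large $n$. Put
$$
Q(0\pi) := P(\pi)\ , \qquad Q(1^n) := (\alpha_n \rightarrow \beta_w) \ \mbox{ for } n \geq n_0\ ,
$$
and let $Q$ have the value $\top$ elsewhere. Then $Q$ is a proof system, so for some p-time $f$
we have $P(f(1^n)) = (\alpha_n \rightarrow \beta_w)$ for all $n \geq n_0$. By $(*)$ there is
$i$ such that $s_{i,n} = f(1^n)$ for all large $n$. As eventually $i \le n$, the claim follows.

By the choice of $w$ we can now take $wv \in A$ of length $n+1$, with $n$ so large that
$s_{e,n} = \alpha_n$ and $\alpha_n \rightarrow \beta_w$ is on the list. If
$w' \in \bits^{e+2}$ and $w' > w$, then $\alpha_n \rightarrow \beta_{w'}$ is not on the list,
because $wv$ together with an assignment satisfying $\alpha_n(wv, \overline y)$ falsifies it.
The word $0^e 1 v$ has length $n$, and hence
$$
h_P(0^e 1 v) \ =\ wv \ \in\ A\ .
$$

\qed

Take $t(n) := n^{\lceil \log n \rceil}$ for $n \geq 2$. Lemma \ref{time} and
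Theorem \ref{main} then give the following statement.

\begin{corollary} \label{di}
Either no proof system is p-optimal, or some stretching function computable in time
$2^{O((\log n)^2)}$ takes a value in every infinite $\np$ set.
\end{corollary}

Since $\log \log n \geq 2$ for large $n$, this proves Theorem \ref{tri}.

\section{A remark on the time bound}

The function $t$ may be any time-constructible super-polynomial bound, so $h_P$ can be made to run,
for example, in time $n^{O(\log \log n)}$.\footnote{The bound in \cite{Kra-inc} can be lowered
too, as a footnote there points out, but that argument gives $2^{(\log n)^{\omega(1)}}$
and so stays above quasi-polynomial time.}
To get polynomial time in Corollary \ref{di} one would have to prove $\pp \neq \np$.
Indeed, assume $\pp = \np$. The map that fixes each tautology and sends all other strings to
$\top$ is then a proof system, and it is p-optimal (take $f := Q$). Moreover, for any p-time
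stretching $h$ the complement of the range of $h$ is infinite and lies in $\conp = \np$.
Both alternatives would thus fail.

\end{document}
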